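\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak m}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Unimodularity via the antipode]
{Unimodularity of graded Poisson Hopf algebras via the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated Poisson Hopf algebra over an
algebraically closed field of characteristic zero, connected graded as
an algebra, with bracket homogeneous of degree $d\geq 0$. Brown and
Zhang proved that the modular derivation of $A$ is zero. We give a
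short elementary proof, by showing that the antipode both commutes and
anticommutes with this derivation. The proof also applies when $d<0$,
provided that $A$ has no polynomial generator of degree $-d$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

The modular derivation of a Poisson algebra records the failure of its
Hamiltonian derivations to preserve a volume form. It was studied
geometrically by Weinstein \cite{We2}. In algebra it controls the
duality between Poisson homology and cohomology, in the work of
Luo-Wang-Wu \cite{LWW}, and the Calabi-Yau property of Poisson
enveloping algebras, in the work of L\"u-Wang-Zhuang \cite{LWZ2}.

We fix an algebraically closed field $\Bbbk$ of characteristic zero.
Algebras, varieties and tensor products are taken over $\Bbbk$.

Our purpose is to give a simple proof of the following theorem of Brown
and Zhang. No compatibility is assumed in it between the grading and
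the coproduct or counit.

\begin{theorem}[{\cite[Theorem 0.1]{BZ}}]
\label{thm0.1}
A Poisson Hopf algebra $A$ has zero modular derivation, and so is
unimodular, whenever
\begin{enumerate}
\item[(i)] its underlying algebra is finitely generated and connected
graded, and
\item[(ii)] its bracket is homogeneous of some degree $d\geq 0$.
\end{enumerate}
\end{theorem}

The proof in \cite{BZ} goes through the Poisson enveloping algebra of
$A$. It combines the Hopf structure of that algebra \cite{Oh, LWZ1},
Rinehart's PBW theorem, the Calabi-Yau theorem for Hopf algebras which
are connected graded as algebras \cite{BGZ}, and the computation of the
Nakayama automorphism in \cite{LWZ2}.

We work in $A$ itself. Once $A$ is known to be a polynomial algebra,
the only tool needed is that an automorphism of $A$ has constant
Jacobian, so that the passage from the bracket to the modular
derivation $\delta$ respects every automorphism. Applied to
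translations, this shows that $\delta$ is a coderivation, and
coderivations commute with the antipode. Applied to the antipode, which
reverses the bracket, it shows that $\delta$ anticommutes with the
antipode. Hence $\delta=0$. The grading serves only to provide one
point where the bracket and $\delta$ both vanish, and so the same
argument gives a result in every degree.

\begin{corollary}
\label{cor0.2}
Let $A$ be a Poisson Hopf algebra satisfying {\rm (i)}, with bracket
homogeneous of degree $d\in\mathbb Z$. Write
$A=\Bbbk[x_1,\dots,x_n]$ with the $x_i$ homogeneous. Then $\delta=0$ if
and only if $\delta(x_i)=0$ for those $x_i$ which have degree $-d$. In
particular, $A$ is unimodular if no $x_i$ has degree $-d$.
\end{corollary}

The closest earlier work concerns real Poisson Lie groups. Evens, Lu
and Weinstein \cite[Proposition 4.8]{ELW} express the modular vector
field of such a group through the modular characters of its Lie algebra
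and of the dual Lie algebra; see also \cite[Example 2.3]{GIMPR}. One
could reach Theorem \ref{thm0.1} by carrying their formula over to
algebraic groups and showing that both characters vanish. Our proof
needs neither the formula nor either Lie algebra, and the polynomial
case of the formula comes out as a by-product (Remark \ref{rem3.3}).

Bahayou and Boucetta \cite[proof of Theorem 1.2]{BB} show, using
Koszul's formula for the Schouten bracket, that on a connected Poisson
Lie group with bi-invariant volume form the modular vector field is the
sum of a left invariant field and a multiplicative one. Step 2 of our
proof is a version of their observation, with translations in place of
Lie derivatives. Their criterion retains a separate condition for the
multiplicative part to vanish; here the antipode disposes of it. The
facts on multiplicative fields in Section \ref{sec2} are classical, see
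\cite{LW, We1}, and are proved below for completeness. What we believe
to be new is the use of the two opposite signs under the antipode to
obtain Theorem \ref{thm0.1} without computing $\delta$.

Section \ref{sec1} recalls the definitions and the reason why $A$ is a
polynomial algebra. This is the one place where we quote a theorem,
namely Cartier's. Section \ref{sec2} treats multiplicative fields.
Theorem \ref{thm0.1} and Corollary \ref{cor0.2} are proved in Section
\ref{sec3}, and Section \ref{sec4} has examples showing how the
hypotheses enter. We write $\Delta(a)=\sum a_1\otimes a_2$, $\epsilon$
and $S$ for coproduct, counit and antipode.

\section{Definitions and preliminaries}
\label{sec1}

\subsection{Poisson Hopf algebras}
A \emph{Poisson algebra} is a commutative algebra $A$ with a Lie
bracket $\{-,-\}$ which is a derivation in each argument.

\begin{definition}
\label{def1.1}
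A \emph{Poisson Hopf algebra} is a Poisson algebra $A$ with a Hopf
algebra structure such that, for all $a,b\in A$,
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\Delta\{a,b\}=\sum \{a_1,b_1\}\otimes a_2b_2
+\sum a_1b_1\otimes\{a_2,b_2\}.
\end{equation}
\end{definition}

\subsection{Gradings}
A graded algebra $A=\bigoplus_{i\geq 0}A(i)$ is \emph{connected} if
$A(0)=\Bbbk$. A bracket on it is \emph{homogeneous of degree $d$} if
$\{A(i),A(j)\}\subseteq A(i+j+d)$ for all $i,j$, where $A(i)=0$ for
$i<0$. The next lemma is standard.

\begin{lemma}
\label{lem1.2}
Let $A$ be a finitely generated commutative Hopf algebra which is
connected graded as an algebra. Then $A$ is a polynomial algebra on
homogeneous elements $x_1,\dots,x_n$ of positive degree.
\end{lemma}

\begin{proof}
Put $\fm=\bigoplus_{i>0}A(i)$, and lift a homogeneous basis of
$\fm/\fm^2$ to homogeneous elements $x_1,\dots,x_n$. By induction on
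degree, these generate $A$. Cartier's theorem says that a finitely
generated commutative Hopf algebra in characteristic zero is a regular
ring \cite[11.4 and 11.6]{Wa}. So $\dim A\geq\dim A_{\fm}=n$. A proper
quotient of a polynomial algebra in $n$ variables has smaller Krull
dimension, so the $x_i$ satisfy no relation.
\end{proof}

\section{The group of a Poisson Hopf algebra}
\label{sec2}

\subsection{Fields and translations}
In Sections \ref{sec2} and \ref{sec3}, $A=\Bbbk[x_1,\dots,x_n]$ is a
Poisson Hopf algebra. It is the coordinate ring of an algebraic group
$G$ with underlying variety $\Bbbk^n$ and product given by
$a(gh)=\sum a_1(g)a_2(h)$. The identity element $e$ corresponds to
$\epsilon$, and the inversion $\iota(g)=g^{-1}$ corresponds to $S$.

A \emph{$1$-field} is a derivation of $A$, and a \emph{$2$-field} is a
skew-symmetric bilinear map $A\times A\to A$ which is a derivation in
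each argument. The bracket is a $2$-field, denoted by $\pi$. A
$p$-field $P$ is determined by its values $P_g\in\bigwedge^pT_gG$ at
the points $g\in G$; for $p=2$ these are given by
$P_g(\rd_ga,\rd_gb)=P(a,b)(g)$.

Let $\phi$ be an automorphism of the variety $G$, and write $\phi_*$
for the maps it induces on the spaces $\bigwedge^pT_gG$. The
\emph{pull-back} $\phi^*P$ is the field with
$\phi_*\bigl((\phi^*P)_g\bigr)=P_{\phi(g)}$. In terms of functions,
for $p=1$ and $p=2$ respectively,
$$(\phi^*P)(a\circ\phi)=P(a)\circ\phi,\qquad
(\phi^*P)(a\circ\phi,b\circ\phi)=P(a,b)\circ\phi .$$

Let $L_g$ and $R_g$ be left and right multiplication by $g$. We
abbreviate $(L_g)_*v$ to $gv$ and $(R_g)_*v$ to $vg$. Thus
$(L_g^*P)_h=g^{-1}P_{gh}$. A field $P$ is \emph{right invariant} if
$R_h^*P=P$ for all $h$, or equivalently if $P_h=P_eh$ for all $h$.

\subsection{Multiplicative fields}

\begin{definition}
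\label{def2.1}
A field $P$ is \emph{multiplicative} if $P_{gh}=P_gh+gP_h$ for all
$g,h\in G$.
\end{definition}

Evaluating \eqref{E1.1.1} at $(g,h)$ gives
$$\{a,b\}(gh)=\{a\circ R_h,b\circ R_h\}(g)
+\{a\circ L_g,b\circ L_g\}(h),$$
which says that $\pi$ is multiplicative. In the same way, the
multiplicative $1$-fields are the derivations which are also
coderivations.

\begin{lemma}
\label{lem2.2}
Let $P$ be a $p$-field, $p\in\{1,2\}$.
\begin{enumerate}
\item[(i)] $P$ is multiplicative if and only if $P_e=0$ and
$L_g^*P-P$ is right invariant for every $g\in G$.
\item[(ii)] If $P$ is multiplicative, then $\iota^*P=(-1)^{p+1}P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Right invariance of $L_g^*P-P$ means that
$g^{-1}P_{gh}-P_h=(g^{-1}P_g-P_e)h$ for all $h$, that is,
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
P_{gh}=P_gh+gP_h-gP_eh .
\end{equation}
When $P_e=0$ this is the identity of Definition \ref{def2.1}. That
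identity, at $g=h=e$, in turn forces $P_e=0$.

(ii) From $0=P_e=P_gg^{-1}+gP_{g^{-1}}$ we get
$P_{g^{-1}}=-g^{-1}P_gg^{-1}$. Differentiating $g\,\iota(g)=e$ gives
$\iota_*v=-g^{-1}vg^{-1}$ for $v\in T_gG$, and hence
$\iota_*P_g=(-1)^pg^{-1}P_gg^{-1}$. Therefore
$P_{g^{-1}}=(-1)^{p+1}\iota_*P_g$.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}
\label{sec3}

\subsection{The modular derivation}
The divergence of a derivation $X$ of $A$ is
$\Div X=\sum_j\partial X(x_j)/\partial x_j$. For a $2$-field $P$, set
$$(DP)(a)=\Div P(a,-)\qquad(a\in A).$$
Since $\Div(aX)=a\Div X+X(a)$ and $P$ is skew-symmetric, $DP$ is a
derivation. So $D$ is a linear map from $2$-fields to $1$-fields. The
\emph{modular derivation} of $A$ is $\delta=D\pi$; explicitly,
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
\delta(a)=\sum_{j=1}^n\frac{\partial\{a,x_j\}}{\partial x_j}.
\end{equation}
For a polynomial algebra, \emph{unimodular} means that $\delta=0$; see
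\cite[Section 2.2 and Lemma 2.4]{LWW}.

\begin{lemma}
\label{lem3.1}
For every automorphism $\phi$ of the variety $G$ and every $2$-field
$P$, we have $D(\phi^*P)=\phi^*(DP)$.
\end{lemma}

\begin{proof}
Let $\eta=\rd x_1\wedge\dots\wedge\rd x_n$. The Jacobian determinant of
$\phi$ is a unit of $A$, so $\phi^*\eta$ is a nonzero scalar multiple
of $\eta$. The Lie derivative of $\eta$ along a derivation $X$ is
$\mathcal L_X\eta=(\Div X)\eta$. Pulling this equation back by $\phi$
and cancelling the scalar gives $\Div(\phi^*X)=(\Div X)\circ\phi$. For
$X=P(a,-)$ we have $\phi^*X=(\phi^*P)(a\circ\phi,-)$, and so
$D(\phi^*P)(a\circ\phi)=(DP)(a)\circ\phi$, as required.
\end{proof}

\subsection{Proofs of the main results}

\begin{proposition}
\label{pro3.2}
If $\pi$ and $\delta$ both vanish at some point $o\in G$, then
$\delta=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\delta_e=0$.} Since $\pi$ is multiplicative and
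$\pi_o=0$, we have $\pi_{oh}=o\pi_h$ for all $h$; that is,
$L_o^*\pi=\pi$. By Lemma \ref{lem3.1}, $L_o^*\delta=\delta$. Hence
$\delta_e=o^{-1}\delta_o=0$.

\emph{Step 2: $\delta$ is multiplicative.} For each $g$, the field
$L_g^*\pi-\pi$ is right invariant by Lemma \ref{lem2.2}(i). Since $D$
commutes with every $R_h^*$ and with $L_g^*$, the field
$D(L_g^*\pi-\pi)=L_g^*\delta-\delta$ is right invariant too. Now apply
Step 1 and Lemma \ref{lem2.2}(i).

\emph{Step 3: the antipode.} Lemma \ref{lem2.2}(ii) with $p=1$ gives
$\iota^*\delta=\delta$. With $p=2$ it gives $\iota^*\pi=-\pi$, and so
$\iota^*\delta=-\delta$ by Lemma \ref{lem3.1}. Thus $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
By Lemma \ref{lem1.2}, $A=\Bbbk[x_1,\dots,x_n]$ with $x_i$ homogeneous
of degree $d_i>0$. Then $\{x_i,x_j\}\in A(d_i+d_j+d)$, and
$\delta(x_i)\in A(d_i+d)$ by \eqref{E3.0.1}. These degrees are
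positive, so $\pi$ and $\delta$ vanish at the origin of $\Bbbk^n$.
Proposition \ref{pro3.2} gives $\delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.2}]
Suppose that $\delta(x_i)=0$ whenever $d_i=-d$. Then each
$\delta(x_i)$ is zero or homogeneous of positive degree, so $\delta$
vanishes at the origin. Each $\{x_i,x_j\}$ is homogeneous, and is not a
nonzero constant because $\pi_e=0$. So $\pi$ also vanishes at the
origin, and $\delta=0$ by Proposition \ref{pro3.2}. The converse is
trivial.
\end{proof}

\begin{remark}
\label{rem3.3}
The point $o$ played no part in proving that $L_g^*\delta-\delta$ is
right invariant, or that $\iota^*\delta=-\delta$. So for every
polynomial Poisson Hopf algebra, $\delta$ satisfies \eqref{E2.2.1} and
$\delta_{g^{-1}}=g^{-1}\delta_gg^{-1}$. Taking $h=g^{-1}$ in
\eqref{E2.2.1} gives $\delta_e=2\delta_gg^{-1}-g\delta_eg^{-1}$, that
is,
$$\delta_g=\tfrac12(g\delta_e+\delta_eg).$$
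This is the formula of \cite[Proposition 4.8]{ELW} in the present
setting.
\end{remark}

\section{Examples and counterexamples}
\label{sec4}

The origin determined by the grading need not be the identity of $G$.
This is the reason for Step 1, which should be compared with the change
of grading in \cite[Lemma 2.1(2)]{BGZ}.

\begin{example}
\label{ex4.1}
Let $A=\Bbbk[x,y,z]$, with $\{x,y\}=z$ and $z$ Poisson central, and
let $x-1$, $y$ and $z$ be primitive. Give $x,y,z$ the degrees $1,1,2$.
Then Theorem \ref{thm0.1} applies, with $d=0$, and $e=(1,0,0)$.
\end{example}

\begin{example}
\label{ex4.2}
The theorem fails for bialgebras, by \cite[Example 4.1]{BZ}. Take
$A=\Bbbk[x,y]$ with its usual grading, $x$ primitive, $y$ group-like
and $\{x,y\}=xy$. Then $d=0$, but $\delta(x)=x$ and $\delta(y)=-y$.
Here $G$ is only a monoid. Both $\pi$ and $\delta$ vanish at the origin
$o$, but $L_o$ is not invertible, and Step 1 breaks down: $\delta$ does
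not vanish at $e=(0,1)$.
\end{example}

\begin{example}
\label{ex4.3}
The condition in Corollary \ref{cor0.2} cannot be dropped for any
$d<0$; compare \cite[Example 4.2]{BZ}. Let $A=\Bbbk[x,y]$, with $x$ and
$y$ primitive of degree $-d$ and $\{x,y\}=y$. The bracket is
homogeneous of degree $d$, and $\delta(x)=1$.
\end{example}

\begin{thebibliography}{GIMPR}

\bibitem[BB]{BB}
A. Bahayou and M. Boucetta,
Multiplicative deformations of spectrale triples associated to left
invariant metrics on Lie groups,
preprint (2009), arXiv:0906.2887.

\bibitem[BGZ]{BGZ}
K.A. Brown, P. Gilmartin and J.J. Zhang,
Connected (graded) Hopf algebras,
arXiv:1601.06687.

\bibitem[BZ]{BZ}
K.A. Brown and J.J. Zhang,
Unimodular graded Poisson Hopf algebras,
arXiv:1709.01772.

\bibitem[ELW]{ELW}
S. Evens, J.-H. Lu and A. Weinstein,
Transverse measures, the modular class and a cohomology pairing for Lie
algebroids,
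\emph{Quart. J. Math. Oxford} {\bf 50} (1999), 417--436.
Numbering as in arXiv:dg-ga/9610008.

\bibitem[GIMPR]{GIMPR}
I. Gutierrez-Sagredo, D. Iglesias Ponte, J.C. Marrero, E. Padr\'on and
Z. Ravanpak,
Unimodularity and invariant volume forms for Hamiltonian dynamics on
Poisson-Lie groups,
arXiv:2207.05511.

\bibitem[LW]{LW}
J.-H. Lu and A. Weinstein,
Poisson Lie groups, dressing transformations, and Bruhat
decompositions,
\emph{J. Differential Geom.} {\bf 31} (1990), 501--526.

\bibitem[LWZ1]{LWZ1}
J. L\"u, X. Wang and G. Zhuang,
Universal enveloping algebras of Poisson Hopf algebras,
\emph{J. Algebra} {\bf 426} (2015), 92--136.

\bibitem[LWZ2]{LWZ2}
J. L\"u, X. Wang and G. Zhuang,
Homological unimodularity and Calabi-Yau condition for Poisson
algebras,
arXiv:1608.00172.

\bibitem[LWW]{LWW}
J. Luo, S.-Q. Wang and Q.-S. Wu,
Twisted Poincar\'e duality between Poisson homology and Poisson
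cohomology,
\emph{J. Algebra} {\bf 442} (2015), 484--505.

\bibitem[Oh]{Oh}
S.-Q. Oh,
Hopf structure for Poisson enveloping algebras,
\emph{Beitr\"age Algebra Geom.} {\bf 44} (2003), 567--574.

\bibitem[Wa]{Wa}
W.C. Waterhouse,
\emph{Introduction to Affine Group Schemes},
Graduate Texts in Mathematics {\bf 66}, Springer, 1979.

\bibitem[We1]{We1}
A. Weinstein,
Affine Poisson structures,
\emph{Internat. J. Math.} {\bf 1} (1990), 343--360.

\bibitem[We2]{We2}
A. Weinstein,
The modular automorphism group of a Poisson manifold,
\emph{J. Geom. Phys.} {\bf 23} (1997), 379--394.

\end{thebibliography}
\end{document}
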